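# The Form Factors of the Gauge-Invariant Three-Gluon Vertex Beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binger and Brodsky obtained the form factors of the pinch-technique three-gluon vertex at one loop and found a linear relation among the gluon, quark and scalar contributions. We show that a relation of this kind holds at every loop order $L$ for the terms of massless QCD with color factor $C_F^{L-1}T_FN_f$. For arbitrary off-shell momenta, these terms are a linear combination of the one-loop quark and scalar vertices. The weights are $\mathcal DU$ and $\mathcal D(1-U)$, where $\mathcal D$ is the Adler function and $U$ is the coefficient function of the unpolarized Bjorken sum rule. This determines their contribution to every form factor explicitly through four loops. The three-scale effective charge keeps its one-loop momentum dependence, and with supersymmetry each form factor remains proportional to the $\beta$ function. For a general massless gauge theory we also obtain the two-loop terms from matter Casimirs and Yukawa couplings. The remaining color structures are not determined.

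## 1. Introduction: Gauge-Invariant Vertices at Higher Orders

This paper extends the form factors of the gauge-invariant three-gluon vertex to all loop orders for one class of color factors. We first recall what is known.

The vertex was constructed with the pinch technique (PT) by Cornwall and Papavassiliou [1]. To all orders it equals the background field vertex in the quantum Feynman gauge [2]. Binger and Brodsky [3] evaluated its form factors at one loop. Writing each one as $ig^2(C_AF_G+2T_FN_fF_Q+2T_sN_sF_S)$, they found

$$F_G+4F_Q+(10-d)F_S=0. \tag{1}$$

They asked whether such relations persist at two loops, where Yukawa vertices enter. Their results were later rederived by worldline methods [4].

Higher orders have been computed for the conventional, gauge-dependent vertex. It is known at two loops for general momenta [5], at three loops at the symmetric point [6], and at four loops when one momentum vanishes [7]. We know of no result for general momenta beyond two loops, for either vertex.

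We call the terms $C_F^{L-1}T_FN_f$ the *abelian part* of the vertex, and set $a=\alpha_s/4\pi$ and $z=aC_F$. Our main result is that in four dimensions the abelian part replaces $F_Q$ by $\sum_Lz^{L-1}F^{(L)}$, where

$$F^{(L)}=u_LF_Q+4v_LF_S,\qquad \sum_Lu_Lz^{L-1}=\mathcal DU,\qquad \sum_Lv_Lz^{L-1}=\mathcal D(1-U). \tag{2}$$

This holds for all form factors and all non-exceptional momenta, apart from a constant multiplying the tree-level tensor, which we also determine. For example,

$$F^{(2)}=F_Q+8F_S,\qquad F^{(3)}=\tfrac72F_Q-20F_S. \tag{3}$$

The derivation uses conformal symmetry and builds on earlier work. Conformal three-current correlators were classified in [8,9]. Baker and Johnson [10] showed that the two-loop correlator of non-abelian currents in an abelian gauge theory has the conformal form. Freedman, Grignani, Johnson and Rius [11] found the same for the one-loop background vertex, and discussed a conformal scenario for higher orders. In their analysis the Ward identity fixes one coefficient and leaves the other free.

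Fixing a conformal three-point function by a short-distance limit is Crewther's idea, which he applied to the anomalous correlator and the *polarized* Bjorken sum rule [12]. Related ideas appear in conformal collider physics [13] and in two-photon processes [14].

The step taken here is to identify the free coefficient with the *unpolarized* Bjorken sum rule, and to control the contact terms so that the result holds in momentum space. The two-loop quark term is contained in [5,10] and serves as a check. To our knowledge, the all-order formula, its three- and four-loop evaluation for general momenta, and the Yukawa results are new.

Section 2 describes the structure of the vertex. Section 3 derives Eq. (2) and gives the form factors. Section 4 treats the effective charge and compares with direct calculations. Section 5 adds scalars and Yukawa couplings, and section 6 concludes. The appendices contain the one-loop integrals, the color algebra and three first moments.

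## 2. General Structure of the Vertex

### 2.1 Symmetries and basis

We use incoming Euclidean momenta with $p_1+p_2+p_3=0$, and $\overline{\rm MS}$ renormalization. We consider the parity-even part of the vertex proportional to $gf^{abc}$, and write it as $\Gamma^{(0)}+\delta\Gamma$, where

$$\Gamma^{(0)}=\delta_{\mu_1\mu_2}(p_1-p_2)_{\mu_3}+\text{cyclic}.$$

It changes sign when two legs are exchanged. With $t_{\mu\nu}(p)=p^2\delta_{\mu\nu}-p_\mu p_\nu$, it obeys the Ward identity [1,3]

$$p_3^{\mu_3}\,\delta\Gamma_{\mu_1\mu_2\mu_3}=t_{\mu_1\mu_2}(p_2)\Pi(p_2^2)-t_{\mu_1\mu_2}(p_1)\Pi(p_1^2). \tag{4}$$

We adopt the $\pm$ basis of [3]. A sign in the first slot denotes $(p_2\pm p_3)_{\mu_1}$, and similarly for the other slots by cyclic permutation. A pair of zeros denotes the metric. Then

$$\delta\Gamma=\sum_{\rm cyc}\big[A_{23}(-00)+B_{23}(+00)+C_{23}(-++)+D_{23}(+--)\big]+H(---)+S(+++). \tag{5}$$

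The average $A_0$ of the three $A_{ij}$ multiplies $\Gamma^{(0)}$, and $A_\pm$ are their other two cyclic Fourier components. The same notation applies to $B$, $C$ and $D$.

### 2.2 The abelian part

Appendix B shows that the abelian part comes only from graphs with one quark loop, with all three external gluons attached to that loop, and with no gluon self-interaction. Each internal gluon acts as a photon of charge $e^2=g^2C_F$.

The abelian part of $\delta\Gamma$ is therefore the correlator of three currents $J^a_\mu=\bar\psi\gamma_\mu t^a\psi$ in massless QED, at first order in $N_f$, with color acting as a global symmetry. It is independent of the gauge, and is the same for the PT and conventional vertices. The abelian parts of $\Pi$ and of the deep-inelastic coefficient functions reduce to QED in the same way.

### 2.3 Two conformal tensors

We use two published results.

**(a) Conformal Ward identity** (reviewed in [15]). Consider a correlator of gauge-invariant conserved currents at separated points in a massless renormalizable theory. Its variation under a conformal transformation is a sum of operator insertions, each multiplied by the $\beta$ function of the corresponding coupling. Gauge fixing does not contribute.

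**(b) Classification** [8,9,11]. In four dimensions, the conformally covariant, parity-even three-point functions of a conserved current that are proportional to $f^{abc}$ form a two-dimensional space.

In QED the $\beta$ function is $O(N_f)$. The correlator with an insertion contains a fermion loop and is also $O(N_f)$. By (a), conformal symmetry is first broken at $O(N_f^2)$, so the abelian part is conformal at every loop order. This is also the basis of the Crewther relation [12].

Two conformal tensors are provided by free fields. We define $\Gamma_Q$ and $\Gamma_S$ through the one-loop contributions of a Dirac fermion and a complex scalar of index $T$:

$$\delta\Gamma_{\rm fermion}=\tfrac43aT\big(\Gamma_Q+\tfrac53\Gamma^{(0)}\big),\qquad \delta\Gamma_{\rm scalar}=\tfrac13aT\big(\Gamma_S+\tfrac83\Gamma^{(0)}\big). \tag{6}$$

The constants are those of the one-loop self-energies. Both tensors therefore obey Eq. (4) with $\Pi=-\ln(p^2/\mu^2)$. A free chiral supermultiplet gives the combination

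$$\Gamma_X=\tfrac23\Gamma_Q+\tfrac13\Gamma_S. \tag{7}$$

## 3. Results for the Form Factors

### 3.1 The all-order relation between quarks and scalars

Let massless fermions and scalars couple to an external gluon field. Let them interact among themselves in any way that leaves the two- and three-point functions of their color current conformal at separated points. Scale invariance gives $\Pi(p^2)=\Pi(\mu^2)-b\ln(p^2/\mu^2)$. We claim that

$$\boxed{\;\delta\Gamma=\Pi(\mu^2)\,\Gamma^{(0)}+b\,\big[\,U\,\Gamma_Q+(1-U)\,\Gamma_S\,\big]\;} \tag{8}$$

where $U$ is the operator product coefficient defined in Eq. (10) below. The derivation has four steps.

**The short-distance limit.** Put $k=p_3$ and $q=(p_1-p_2)/2$, and take $k\ll q$. The part of $\delta\Gamma$ that is not analytic in $k$ follows from the operator product expansion of the first two currents. In a conformal theory, only $J$ and its derivatives need be kept, since the other primaries can be chosen orthogonal to $J$. Hence

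$$\delta\Gamma_{\mu\nu\lambda}\big|_{\text{non-analytic}}=-b\ln k^2\;\mathcal C_{\mu\nu\rho}(q)\,t_{\rho\lambda}(k)+O(k^3\ln k^2). \tag{9}$$

The coefficient $\mathcal C$ has degree $-1$ and is odd in $q$. Bose symmetry then makes it symmetric in $\mu\nu$:

$$q^2\,\mathcal C_{\mu\nu\rho}=c_1(\delta_{\mu\rho}q_\nu+\delta_{\nu\rho}q_\mu)+c_2\,\delta_{\mu\nu}q_\rho+c_3\,q_\mu q_\nu q_\rho/q^2 .$$

The Ward identity on the first leg requires $q^\mu\mathcal C_{\mu\nu\rho}=\delta_{\nu\rho}$. Thus $c_1=1$ and $c_2+c_3=-1$, which leaves one parameter:

$$\mathcal C_{\mu\nu\rho}=\frac{\delta_{\mu\rho}q_\nu+\delta_{\nu\rho}q_\mu}{q^2}-\frac{q_\mu q_\nu q_\rho}{q^4}-U\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big)\frac{q_\rho}{q^2}. \tag{10}$$

For a free fermion, the hard line is $\gamma_\mu\,(q\!\cdot\!\gamma)\,\gamma_\nu/q^2$. Its vector part is $\mathcal C_{\mu\nu\rho}\gamma_\rho$ with $U=1$.

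For a free scalar of soft momentum $l$, the hard line is $(2l+q)_\mu(2l+q)_\nu/(l+q)^2$. Its term linear in $l$ is $\mathcal C_{\mu\nu\rho}\,2l_\rho$ with $U=0$.

**Separated points.** Since their values of $U$ differ, $\Gamma_Q$ and $\Gamma_S$ are linearly independent at separated points. By (b) they span the conformal structures. There are therefore constants $b_Q$ and $b_S$ such that

$$E=\delta\Gamma-b_Q\Gamma_Q-b_S\Gamma_S$$

vanishes in position space whenever the three points $r_1,r_2,r_3$ are distinct.

**Contact terms.** Consider the region $r_1\to r_2$ with $r_3$ fixed. Operators of dimension three or more enter the product of two currents with coefficients no more singular than $|r_1-r_2|^{-3}$, up to logarithms. These are locally integrable in four dimensions.

A term $\partial^n\delta^4(r_1-r_2)$ must instead multiply a color-adjoint operator of dimension $2-n$. Such an operator is a scalar or the derivative of a scalar. The two-point function of a scalar with $J_\lambda$ is proportional to $k_\lambda$, and so vanishes by current conservation.

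Thus none of the three correlators in $E$ has a term localized where only two points meet. It follows that $E$ is supported at $r_1=r_2=r_3$, and is a polynomial in the momenta. By dimensional analysis it is linear, so only constant $A_{ij}$ and $B_{ij}$ can occur. Bose symmetry makes the $A_{ij}$ equal and sets $B_{ij}=0$. Hence $E$ is a multiple of $\Gamma^{(0)}$.

**The constants.** Equation (4) now gives $E=\Pi(\mu^2)\Gamma^{(0)}$ and $b_Q+b_S=b$. Comparing the last term of Eq. (10) on the two sides gives $b_Q=bU$. This proves Eq. (8).

### 3.2 The weights through four loops

For the abelian part of QCD, $b=\frac43aT_FN_f\,\mathcal D$ by the definition of the Adler function.

The last term of Eq. (10) is the only one that survives between polarizations orthogonal to $q$. It gives the part of the forward Compton amplitude $T_1$ that is antisymmetric in the current labels and linear in the target momentum. By the dispersion relation for $T_1$, its coefficient is the first moment of the non-singlet structure function $F_1$.

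Thus $U$ is the coefficient function of the unpolarized Bjorken sum rule [16] for $\int_0^1dx\,(F_1^{\bar\nu p}-F_1^{\nu p})$. For massless quarks, the vector and axial currents contribute equally to that sum rule. Equations (6) and (8) then give Eq. (2).

The abelian parts of the two series are [17,18]

$$\begin{aligned}
\mathcal D&=1+3z-\tfrac32z^2-\tfrac{69}2z^3+\dots,\\
U&=1-2z+11z^2-(313+752\zeta_3-1120\zeta_5)z^3+\dots
\end{aligned} \tag{11}$$

We write $\Pi(\mu^2)=aT_FN_f\sum_L\pi_Lz^{L-1}$ and take $\pi_L$ from [17]. Multiplying the two series gives Table I.

**Table I.** Weights and constants of the abelian part.

| $L$ | $u_L$ | $v_L$ | $\pi_L$ |
|---|---|---|---|
| 1 | $1$ | $0$ | $\frac{20}9$ |
| 2 | $1$ | $2$ | $\frac{55}3-16\zeta_3$ |
| 3 | $\frac72$ | $-5$ | $-\frac{286}9-\frac{296}3\zeta_3+160\zeta_5$ |
| 4 | $-\frac{623}2-752\zeta_3+1120\zeta_5$ | $277+752\zeta_3-1120\zeta_5$ | $-\frac{31}3+104\zeta_3+1960\zeta_5-2240\zeta_7$ |

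The $L$-loop abelian part of the vertex is

$$\delta\Gamma^{(L)}=a^LC_F^{L-1}T_FN_f\Big[\pi_L\Gamma^{(0)}+2u_L\Gamma_X+\tfrac23(2v_L-u_L)\Gamma_S\Big]. \tag{12}$$

### 3.3 The form factors in the $\pm$ basis

Let $\int_x$ denote the integral over $x_i\ge0$ with measure $d^3x\,\delta(1-x_1-x_2-x_3)$, and define

$$\Delta=x_2x_3\,p_1^2+x_3x_1\,p_2^2+x_1x_2\,p_3^2,\qquad \ell=\ln(\Delta/\mu^2).$$

Table II lists the two tensors in Eq. (12). They are derived in Appendix A. Their reduction to the scalar triangle and bubble integrals is given in [3].

**Table II.** Form factors of $\Gamma_S$ and $\Gamma_X$. The others follow by cyclic permutation.

| | $\Gamma_S$ | $\Gamma_X$ |
|---|---|---|
| $A_{23}$ | $-6\int_xx_1\ell-\frac83$ | $-2\int_x\ell-3$ |
| $B_{23}$ | $-6\int_x(x_2-x_3)\ell$ | $\frac12\ln\frac{p_3^2}{p_2^2}+\int_x\big[(x_2-x_3)\,p_2\!\cdot\!p_3+\frac12(p_2^2-p_3^2)\big]/\Delta$ |
| $C_{23}$ | $3\int_xx_1(x_3-x_1)(x_1-x_2)/\Delta$ | $-\int_xx_1/\Delta$ |
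| $D_{23}$ | $3\int_xx_2x_3(x_2-x_3)/\Delta$ | $0$ |
| $H$ | $3\int_xx_1x_2x_3/\Delta$ | $0$ |
| $S$ | $3\int_x(x_1-x_2)(x_2-x_3)(x_3-x_1)/\Delta$ | $0$ |

Tables I and II give all the form factors through four loops. No function beyond the one-loop triangle appears at any order.

The one-loop degeneracies of [3] also survive. The form factors $A_\pm$, $D_0$, $D_\pm$, $H$ and $S$ vanish for $\Gamma_X$, while $B_0$ vanishes for $\Gamma_S$. The values of $A_0$ for the two tensors differ only by a constant. For $T_F=\frac12$, adding the abelian part to the one-loop vertex therefore changes the three prefactors found in [3] as follows:

$$\begin{aligned}
\text{momentum dependence of }A_0:&\quad 11N_c-2N_f\;\to\;11N_c-2N_f\,\mathcal D,\\
B_0:&\quad 4N_c-N_f\;\to\;4N_c-N_f\,\mathcal DU,\\
A_\pm,\,D_0,\,D_\pm,\,H,\,S:&\quad N_c-N_f\;\to\;N_c-N_f\,\mathcal D(3U-2).
\end{aligned} \tag{13}$$

Here

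$$\mathcal D(3U-2)=1-3z+\tfrac{27}2z^2-\big(\tfrac{1731}2+2256\zeta_3-3360\zeta_5\big)z^3+\dots$$

### 3.4 Supersymmetric theories

With $N=1$ superconformal symmetry, the three-point function of a flavor current multiplet has a single structure proportional to $f^{abc}$ [19]. It must be that of a free chiral multiplet, so $U=\frac23$ and

$$\delta\Gamma=\Pi(\mu^2)\Gamma^{(0)}+b\,\Gamma_X. \tag{14}$$

The abelian part of supersymmetric QCD is supersymmetric QED at first order in $N_f$. It is superconformal by the argument of section 2.3. In a scheme that preserves supersymmetry, we obtain the following.

- **N=1.** Apart from the constant in $A_0$, the abelian part of each form factor is the one-loop function times the abelian part of the $\beta$ function, to all orders. In particular, the abelian parts of $A_\pm$, $D_0$, $D_\pm$, $H$ and $S$ vanish at every order.
- **N=2.** The $\beta$ function is one-loop exact. Apart from the same constant, so is the abelian part of the vertex.

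## 4. The Three-Gluon Effective Charge

Table II and Eq. (8) give

$$A_0=\Pi(\mu^2)-b\Big[2\int_x\ell+\tfrac83+\tfrac U2\Big]. \tag{15}$$

The effective charge of [3] is governed by $\tilde A_0=A_0-\frac12\sum_i\Pi(p_i^2)$. Products of corrections do not contribute to its abelian part, since they contain $C_A$ or $N_f^2$. Substituting Eq. (15), we find

$$2\tilde A_0=-\Pi(Q_*^2),\qquad Q_*^2=e^{\frac23-U-\Omega}\,Q_{\rm eff}^2, \tag{16}$$

where

$$\ln Q_{\rm eff}^2=\sum_i\ln p_i^2-4\int_x\ln\Delta-6+\Omega,\qquad \Omega=\frac{16}{3\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)\approx3.1252 .$$

The one-loop case $U=1$ identifies $Q_{\rm eff}$ as the effective scale of [3]. To all orders in the abelian part, the three-gluon charge therefore equals the two-point PT charge at the scale $Q_*$. Higher orders change only the momentum-independent ratio $Q_*/Q_{\rm eff}$.

At the symmetric point $p_i^2=\mu^2$, one has $Q_{\rm eff}=\mu$ and $A_0=\Pi(\mu^2)+b\,(\frac13-\frac U2-\frac\Omega2)$. The coefficients of $a^LC_F^{L-1}T_FN_f$ are

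$$\begin{aligned}
A_0^{(1)}&=2-\tfrac23\Omega,\\
A_0^{(2)}&=19-16\zeta_3-2\Omega\approx-6.483,\\
A_0^{(3)}&=-\tfrac{313}9-\tfrac{296}3\zeta_3+160\zeta_5+\Omega\approx15.653,\\
A_0^{(4)}&=182+\tfrac{1816}3\zeta_3+\tfrac{3640}3\zeta_5-2240\zeta_7+23\Omega\approx-19.04 .
\end{aligned} \tag{17}$$

Two published calculations test the two-loop value, and with it the role of $U$.

**Numerical comparison.** Chetyrkin and Seidensticker [20] give $-0.408(10)$ for the coefficient of $(\alpha_s/\pi)^2C_FT_FN_f$ in this form factor. Equation (17) gives $A_0^{(2)}/16=-0.4052$. Omitting the scalar admixture by setting $U=1$ would give $-0.4885$.

**Exact comparison.** Write the symmetric-point coupling as $a(1+d_1a+d_2a^2+\dots)$ and put $n=T_FN_f$. Equation (16) gives the abelian parts

$$d_1=-\tfrac43(2+\Omega)\,n,\qquad d_2=-(17+4\Omega-16\zeta_3)\,C_Fn .$$

The three-loop $\beta$ coefficient in this scheme is $\beta_2-d_1\beta_1+(d_2-d_1^2)\beta_0$. The relevant $\overline{\rm MS}$ terms are $\beta_0=-\frac43n$, $\beta_1=-4C_Fn$ and $\beta_2=\frac{44}9C_Fn^2$. The coefficient of $C_Fn^2$ is thus

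$$\tfrac{44}9-\tfrac{16}3(2+\Omega)+\tfrac43(17+4\Omega-16\zeta_3)=\tfrac{152}9-\tfrac{64}3\zeta_3 . \tag{18}$$

This agrees with Eq. (7) of Gracey [21]. The additional weight-four terms printed there form a multiple of $\psi'''(\frac13)/36-2\pi^4/27-\Sigma$, which vanishes for the known value of his constant $\Sigma$. Setting $U=1$ would give $\frac{184}9$ in place of $\frac{152}9$.

The three- and four-loop entries of Eq. (17) have not been compared with a direct calculation. The three-loop entry can be tested against the supplementary files of [6].

## 5. Scalars and Yukawa Couplings at Two Loops

Consider a massless theory of Weyl fermions $\psi_i$ and real scalars $\phi_A$ with a simple gauge group of dimension $d_A$. Allow the coupling $-\frac12Y^A_{ij}\phi_A\psi_i\psi_j+{\rm h.c.}$ and any quartic potential. Let $C_\psi$ and $C_\phi$ be the Casimir matrices, and define

$$T_{\psi,\phi}=\frac{{\rm Tr}\,C_{\psi,\phi}}{d_A},\qquad K_{\psi,\phi}=a\,\frac{{\rm Tr}\,C_{\psi,\phi}^2}{d_A},$$

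$$Y_\psi=\frac{{\rm Tr}(C_\psi Y^AY^{A\dagger})}{16\pi^2d_A},\qquad Y_\phi=\frac{(C_\phi)_{AB}{\rm Tr}(Y^AY^{B\dagger})}{16\pi^2d_A}.$$

By Appendix B, the two-loop vertex is linear in $K_\psi$, $K_\phi$, $Y_\psi$, $Y_\phi$ and in the three structures $C_A^2$, $C_AT_\psi$, $C_AT_\phi$. The coefficient tensors are independent of the theory.

Up to a constant times $\Gamma^{(0)}$, the one-loop matter terms and the first four of these structures give $b_Q\Gamma_Q+b_S\Gamma_S$, with

$$\begin{aligned}
b_Q&=a\big[\tfrac23T_\psi+\tfrac23K_\psi+\tfrac23K_\phi-\tfrac53Y_\psi+Y_\phi\big],\\
b_S&=a\big[\tfrac16T_\phi+\tfrac43K_\psi+\tfrac43K_\phi+\tfrac23Y_\psi-Y_\phi\big].
\end{aligned} \tag{19}$$

To derive this, note that the four structures are first-order corrections to a current correlator. The $\beta$ functions start at second order in $e^2$, $Y^2$ and the quartic coupling. By (a) these corrections are conformal, and section 3.1 applies.

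The sum $b_Q+b_S$ is the corresponding part of the two-loop $\beta$ function [22]:

$$b=a\big[\tfrac23T_\psi+\tfrac16T_\phi+2K_\psi+2K_\phi-Y_\psi\big]. \tag{20}$$

Four numbers remain. We fix them with four special theories, using Appendix C for the first three.

1. A Dirac fermion with gauge exchange has $K_\psi=2Tz$ and $1-U=2z$. Hence $b_S=\frac43aK_\psi$.
2. A complex scalar with gauge exchange has $K_\phi=2Tz$ and $U=4z$. Hence $b_Q=\frac23aK_\phi$.
3. A Dirac fermion coupled to a neutral scalar with strength $y$ has $Y_\psi=2Ty^2/16\pi^2$, $Y_\phi=0$ and $1-U=y^2/16\pi^2$. Hence $b_S=\frac23aY_\psi$.
4. A Wess–Zumino model has $Y_\psi=Y_\phi$ and, by Eq. (14), $b_S=b/3$. The coefficients of $Y_\psi$ and $Y_\phi$ in $b_S/a$ must therefore sum to $-\frac13$, so the latter is $-1$.

Together with Eq. (20), these give Eq. (19).

Supersymmetric gauge interactions were not used above, and they provide a check. For a chiral multiplet, the gauge and gaugino couplings give

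$$(K_\psi,K_\phi,Y_\psi,Y_\phi)=(1,2,2,4)\,Tz,$$

up to terms containing $C_A$. Equation (19) then yields the two-loop terms $b_Q=\frac83aTz$ and $b_S=\frac43aTz$. Their ratio is $2:1$, as Eq. (14) requires.

One consequence holds with *all* color factors included. Take two $N=1$ theories with the same gauge group and the same total matter index. The three undetermined structures cancel in the difference of their two-loop vertices, as do the gaugino terms containing $C_A$. Up to a constant times $\Gamma^{(0)}$, that difference is $\Gamma_X$ times the difference of their two-loop values of $b$.

In particular, every $N=1$ theory whose gauge $\beta$ function vanishes at one and two loops has the same ultraviolet-finite two-loop form factors as $N=4$ Yang–Mills theory.

## 6. Conclusions and Future Directions

At one loop, Eq. (1) expresses the gluon contribution through the quark and scalar ones. We have shown that in four dimensions the same two tensors describe the abelian part at every order, with weights fixed by two inclusive quantities. They also describe all two-loop Yukawa corrections.

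This is not the complete multi-loop vertex. Terms containing $C_A$ or higher Casimirs involve gluons propagating in an off-shell background, and terms with several quark loops involve the running of the coupling. Conformal symmetry does not fix either kind. In particular, we do not determine the two-loop $N=4$ vertex itself, whose self-energy was reported in [3] to have non-vanishing finite terms. Internal masses are also outside the argument.

The ultraviolet-finite abelian form factors at five loops require only one more number. The Adler function is known at that order [17], so the $C_F^4$ term of the unpolarized Bjorken sum rule would complete them.

## Appendix A: The One-Loop Tensors

Route the loop momenta as $l_3=l_2+p_1$, $l_1=l_3+p_2$, $l_2=l_1+p_3$. Let $s_1=(l_2+l_3)_{\mu_1}$ and cyclically, and define

$$\langle N\rangle=16\pi^2\int\frac{d^dl}{(2\pi)^d}\,\frac{N}{l_1^2l_2^2l_3^2},\qquad d=4-2\epsilon .$$

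The $\overline{\rm MS}$ factors are understood. The scalar and fermion loops contribute $-aT\langle s_1s_2s_3\rangle$ and $aT\langle\mathcal T\rangle$ respectively, where

$$\mathcal T={\rm Tr}\big[\gamma_{\mu_1}(l_3\!\cdot\!\gamma)\gamma_{\mu_2}(l_1\!\cdot\!\gamma)\gamma_{\mu_3}(l_2\!\cdot\!\gamma)\big].$$

After introducing Feynman parameters and shifting the loop momentum, $s_i\to2l_{\mu_i}-w_i$, with

$$w_1=x_1(p_2-p_3)_{\mu_1}+(x_2-x_3)(p_2+p_3)_{\mu_1}$$

and cyclically. Thus

$$-\langle s_1s_2s_3\rangle=\int_x\Big[\frac{w_1w_2w_3}\Delta+2\Big(\frac1\epsilon-\ell\Big)\sum_{\rm cyc}\delta_{\mu_2\mu_3}w_1\Big]. \tag{21}$$

The first column of Table II is read off directly.

For the fermion, define

$$\tau_{12}=(p_1\!\cdot\!p_2)\,\delta_{\mu_1\mu_2}-p_{2\mu_1}p_{1\mu_2},$$

$$h=p_{2\mu_1}p_{3\mu_2}p_{1\mu_3}-p_{3\mu_1}p_{1\mu_2}p_{2\mu_3}+\sum_{\rm cyc}\delta_{\mu_1\mu_2}\big[(p_3\!\cdot\!p_1)p_2-(p_2\!\cdot\!p_3)p_1\big]_{\mu_3}.$$

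Expand the trace and use $2l_1\!\cdot\!l_2=l_1^2+l_2^2-p_3^2$ and its permutations. This gives

$$\tfrac12\mathcal T=s_1s_2s_3-h-\sum_{\rm cyc}\tau_{12}s_3+\sum_{\rm cyc}\delta_{\mu_1\mu_2}\big(l_1^2\,p_{1\mu_3}-l_2^2\,p_{2\mu_3}-l_3^2\,s_3\big).$$

We have $\langle l_3^2s_3\rangle=0$ and $\langle l_i^2\rangle=1/\epsilon+2-\ln(p_i^2/\mu^2)$. Equations (6) and (7) then give

$$\Gamma_X=\sum_{\rm cyc}\delta_{\mu_1\mu_2}\Big[p_2\ln\frac{p_2^2}{\mu^2}-p_1\ln\frac{p_1^2}{\mu^2}\Big]_{\mu_3}+\int_x\frac{\sum_{\rm cyc}\tau_{12}w_3-h}\Delta . \tag{22}$$

Expanding in the basis (5) gives the second column of Table II, with $A_{12}$ in the form

$$A_{12}=-\tfrac12\ln\frac{p_1^2p_2^2}{\mu^4}+\int_x\frac{x_3\,p_1\!\cdot\!p_2-\frac12p_3^2}\Delta . \tag{23}$$

To simplify this, consider the vector field $V=(x_1-\frac12,\,x_2-\frac12,\,x_3)$ on the simplex. It has divergence 2 and satisfies

$$V\!\cdot\!\partial\Delta=2\Delta+x_3\,p_1\!\cdot\!p_2-\tfrac12p_3^2 .$$

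The flux of $\ell V$ through the boundary is $\frac12\ln(p_1^2p_2^2/\mu^4)-2$. The divergence theorem therefore gives $A_{12}=-2\int_x\ell-3$.

At the symmetric point $p_i^2=\mu^2$, the triangle integral is $\mu^2\int_x1/\Delta=\frac34\Omega$. Equation (23) then gives $-2\int_x\ell=3-\frac\Omega2$, which was used in section 4.

## Appendix B: Color Factors

**The abelian part.** Let the quark representation $R$ have highest weight $\lambda$. A trace of $m$ generators is $O(\dim R\,|\lambda|^m)$, while $C_F^{L-1}T_F$ grows as $\dim R\,|\lambda|^{2L}$. The abelian part is thus defined, independently of any basis of Casimirs, as the term linear in $N_f$ with this growth. Traces of at most $2L-1$ generators do not contribute to it.

A trace of $m$ generators, two of which are contracted with the same structure constant, reduces to traces of $m-1$ generators. Indeed, its fully symmetrized part vanishes, and each reordering produces a commutator.

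An $L$-loop vertex graph is of order $g^{2L+1}$, so its quark loop carries $m\le2L+1$ generators. Only two cases need examination.

- If $m=2L$, the graph has one three-gluon vertex. Irreducibility forces at least two of its legs to end on the quark loop. The trace then reduces to $2L-1$ generators and does not contribute.
- If $m=2L+1$, all vertices lie on the quark loop. Commute the two generators of each internal gluon until they are adjacent. Each commutator leaves a trace of $2L$ generators, two of which are contracted with one structure constant, and so can be dropped. What remains is $C_F^{L-1}{\rm tr}(t^at^bt^c)$.

The symmetric part of the last trace cancels between the two orientations of the loop, by Furry's theorem. This proves the statement in section 2.2. The same counting applies to scalars and to supersymmetric QCD with its auxiliary fields retained, since every vertex on the matter loop carries one generator per power of $g$.

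**Two-loop graphs.** Gauge exchange on a matter loop gives the usual factors ${\rm Tr}\,C^2$ and $C_A{\rm Tr}\,C$.

A Yukawa graph has two fermion lines and one scalar line, with generators $t_1,t_2,t_3$. Gauge invariance gives $(t_1+t_2+t_3)Y=0$. Contracting the external indices with $f^{abc}$ produces $f^{abc}\,Y^\dagger t_i^at_j^bt_k^cY$.

Eliminating $t_3$ places at least two generators on one line, where $f^{abc}t_i^at_i^b=\frac i2C_At_i^c$. The remaining products are Casimirs, since $2t_1\!\cdot\!t_2=C_3-C_1-C_2$ on $Y$. The factor $C_A$ cancels against $f^{abc}f^{abc}=C_Ad_A$. Only $Y_\psi$ and $Y_\phi$ remain.

A graph with a quartic scalar vertex factorizes into two loops, one of which carries at most one gluon. That loop is either scaleless or proportional to $\int d^dl\,(2l+p)_\mu/[l^2(l+p)^2]=0$. Quartic couplings therefore do not contribute at two loops.

## Appendix C: First Moments

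Here we use Minkowski momenta. A massless particle of momentum $p$ absorbs a current with $q^2=-Q^2$, and $x=Q^2/(2p\!\cdot\!q)$. Let $W_T$ and $W_L$ be the non-singlet transverse and longitudinal structure functions, normalized so that their sum is $\delta(1-x)$ at Born level. The Bjorken and Adler sum rules [16] read

$$\int_0^1dx\,W_T=U,\qquad\int_0^1dx\,(W_T+W_L)=1 .$$

At Born level, $W_L$ vanishes for a fermion and $W_T$ vanishes for a scalar. Virtual corrections only rescale the on-shell vertex, so they do not contribute to these channels.

The first-order terms in these channels come from emission of a quantum of momentum $k$, leaving the charged particle with momentum $p'$. The Born term is $2\pi\delta(1-x)$ and the two-body phase space is $1/8\pi$. Hence $W=\overline{|M|^2}/16\pi^2$, where the bar averages over the initial spin and the emission angle. The angular average of $p\!\cdot\!p'$ is $Q^2/4x$. For an emitted vector we choose $\varepsilon\!\cdot\!p=0$.

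**Fermion.** The longitudinal polarization may be taken as $2xp/Q$. The graph in which the current is absorbed first then vanishes by the Dirac equation. In the other graph the propagator cancels, leaving

$$M=\frac{2x}Q\,e\;\bar u(p')(\varepsilon^*\!\cdot\!\gamma)u(p)\qquad\text{or}\qquad M=\frac{2x}Q\,y\;\bar u(p')u(p)$$

for vector or scalar emission. These give $\overline{|M|^2}=4xe^2$ and $2xy^2$. Therefore $1-U=2e^2/16\pi^2=2z$ in the first case, in agreement with Eq. (11), and $1-U=y^2/16\pi^2$ in the second.

**Scalar.** A transverse polarization satisfies $\varepsilon_T\!\cdot\!p=\varepsilon_T\!\cdot\!q=0$. Both pole graphs vanish, and the seagull gives $M=2e\,\varepsilon_T\!\cdot\!\varepsilon^*$. Thus $\overline{|M|^2}=4e^2$ and $U=4z$.
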